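\documentclass{article}
\usepackage{amsmath,amssymb}
\begin{document}
\title{Moving masses and oscillating fields:\\ Newton's law at all distances, and its cost}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Can oscillations produce a static inverse-square force? Hofer's dynamic
charge cannot, because its monopole vanishes. The forces found since then in
oscillating scalar backgrounds are limited by screening, by the healing
length and, for moving sources, by the de Broglie wavelength. We derive a
criterion for the Newtonian pole to survive motion, and show that a single
real field fails it for every self-interaction. We then construct a Lorentz
invariant family of models with two complex fields which meets it. One member
yields Newton's potential exactly, and stably, for every static mass
distribution. For subsonic sources we obtain explicit bounds on the
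first-order potential and force, valid at all distances. For small masses we
prove that the law persists in the full nonlinear equations, with action
equal to reaction. Finally, a sharp inequality gives the energy required:
solar gravity carried by oscillations above 10 Hz needs more than the rest
energy of the Sun inside the Earth's orbit.
\end{abstract}

\section{In search of a static force}

The idea that gravitation is the average of something which oscillates is
older than relativity. Two spheres pulsating in phase in an incompressible
liquid attract each other with the inverse square of their distance
\cite{bjerknes}. In 2001 Hofer proposed a microscopic version \cite{hofer}. An
oscillating mass was to carry a ``dynamic charge'', the origin of electric
and gravitational fields on every length scale. For the Sun he estimated
frequencies between 10 Hz and 10 kHz, and a flux of 70 mW/m$^2$ at the Earth.

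The question has since returned from another direction. Ultralight dark
matter is a classical oscillating field, and bodies immersed in it can exert
a mean force on each other. Over a limited range this force is Newtonian.
Must the range be limited? Can the law hold for heavy bodies, and for bodies
in motion? And how much energy must the oscillation then contain?

\section{Existing mechanisms}

The relevant theories are of two types: (i) Matter couples to the intensity
of an oscillating field. (ii) Matter couples to a phase or to an internal
direction of a condensate.

In theories of type (i), a $1/r$ potential was found by Ferrer and Grifols
for an ideal Bose condensate \cite{ferrer}, and by Hees et al.\ for a free
real field \cite{hees}. Three limitations are known. Dense sources are
screened or, for the other sign of the coupling, destabilise the background
\cite{hees,bk19}. A quartic self-interaction cuts the force off at the healing
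length \cite{bk19}. And a source moving through a free background of angular
frequency $\omega$ produces the wake potential \cite{tilburg}
\begin{equation}\label{wake}
\Phi\propto-\frac{\cos(Kr-{\bf K}\cdot{\bf x})}{r},\qquad
K=\gamma\omega v,\qquad\gamma=(1-v^2)^{-1/2}.
\end{equation}
Here $r=|{\bf x}|$ and $c=1$. Outside a narrow downstream region, Newton's
law is lost beyond $r\sim1/K$. The most recent treatments combine motion with
screening \cite{bouley}, and show that the forces between two bodies are not
equal and opposite, also beyond perturbation theory \cite{gan}.

Type (ii) includes superfluid dark matter \cite{bk15} and its two-field
version by Mistele \cite{mistele}, both designed to give a non-Newtonian
force. Closest to our mechanism is the work of Hiyane and Tajima
\cite{hiyane}, who obtain a Coulomb law between impurities from the
susceptibility of a gapless spin mode. The idea that a Goldstone mode can
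carry a $1/r$ potential is thus not ours. Nor is the coupling of matter to a
product of two fields, which appears, for free fields, in \cite{tilburg}.

To our knowledge the following results are new: the criterion (\ref{pole}),
for arbitrary periodic backgrounds; the exact solution (\ref{exact}) with its
stability bound; the estimates (\ref{pot}), (\ref{force}) and (\ref{nonlin}),
which are uniform in the distance; and the energy bound (\ref{cost}).

\section{The nature of the source}

We first have to see why the original proposal needs repair. Eq.~(6) of
\cite{hofer} adds the charge density $\beta\,\partial_t^2\rho$ to Poisson's
equation, $\rho$ being a conserved density of mass. Its potential is
\begin{equation}
\phi_D({\bf x},t)=\beta\,\frac{\partial^2}{\partial t^2}
\int\frac{\rho({\bf y},t)}{4\pi|{\bf x}-{\bf y}|}\,d^3y .
\end{equation}
For periodic motion the mean of $\phi_D$ vanishes everywhere. Outside a
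pulsating sphere of mass $m$ the integral equals $m/4\pi r$, so there
$\phi_D$ vanishes at every instant. The nonzero charge in Eq.~(10) of
\cite{hofer} arises because the interior density is differentiated while the
motion of the surface is omitted. The coupling constant derived there, and
with it the solar flux, rest on that equation.

An oscillating charge proportional to mass can be obtained differently. Let
$\phi$ have $n$ real components, and take, with smooth $W$ and $U$,
\begin{equation}\label{lag}
L=\tfrac12|\partial_t\phi|^2-\tfrac12|\nabla\phi|^2-W(\phi)-\rho\,U(\phi),
\qquad \Box\phi+W'(\phi)=-\rho\,U'(\phi).
\end{equation}
Here $\Box=\partial_t^2-\Delta$, and $\rho\ge0$ is the prescribed rest
density of matter, a Lorentz scalar. In an oscillating background the source
$-\rho U'(\phi)$ is a dynamic charge whose monopole need not vanish. A test
mass feels the mean potential
\begin{equation}
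\Phi({\bf x})=\langle U(\phi({\bf x},t))\rangle ,
\end{equation}
where the brackets denote a time average. It is to be compared with
$\Phi_N=-G\int\rho({\bf y})|{\bf x}-{\bf y}|^{-1}d^3y$.

\section{The origin of the Newtonian pole}

Let $\phi_0(\tau)$ be a nonconstant periodic solution of
$\ddot\phi_0+W'(\phi_0)=0$. We work in the rest frame of a source moving
through this background with speed $v$, so that $\tau=\gamma(t+vz)$. To first
order in $\rho$ the response consists of waves
$\xi(\tau)e^{i{\bf q}\cdot{\bf x}}$ with periodic $\xi$, and (\ref{lag}) gives
\begin{equation}
{\cal M}\xi:=(H+qbJ+q^2)\,\xi=-\hat\rho\,s ,
\end{equation}
\[
H=\partial_\tau^2+W''(\phi_0),\qquad J=-i\partial_\tau,\qquad
s=U'(\phi_0),\qquad b=2\gamma v\,q_z/q .
\]
With the scalar product $(\xi,\xi')=\langle\bar\xi\cdot\xi'\rangle$, the
induced potential is $\hat\Phi=-\hat\rho\,(s,{\cal M}^{-1}s)$. We define the
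strength of its pole, in a fixed direction of ${\bf q}$, by
$4\pi\Gamma=\lim_{q\to0}q^2(s,{\cal M}^{-1}s)$. Newton's law has $\Gamma=G$.

On periodic functions $H$ is self-adjoint with compact resolvent. Let $P$
project on its kernel $N$, and let $Q=1-P$. We split $N$ into the kernel
$N_0$ of $PJP$ and its orthogonal complement $N_1$, with projectors $P_0$ and
$P_1$. This is the analogue of the division of Goldstone modes into unpaired
and paired ones \cite{watanabe}, although no symmetry is assumed here. Put
$T=q^{-1}P_0+q^{-1/2}P_1+Q$. Since $HP=0$ and $P_0JP=0$,
\begin{equation}
T{\cal M}T\;\longrightarrow\;
\begin{pmatrix}
1&0&bP_0JQ\\ 0&bP_1JP_1&0\\ bQJP_0&0&QHQ
\end{pmatrix}\qquad(q\to0),
\end{equation}
in the norm of operators from the domain of $H$ to $L^2$. For $b\ne0$ the two
lower diagonal blocks are invertible. Eliminating them leaves $1-b^2B$ on
$N_0$, where $B=P_0JQ(QHQ)^{-1}QJP_0$ is a finite Hermitian matrix. The limit
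is therefore invertible for all but finitely many $b$, and then the inverses
converge as well. Now $q^2{\cal M}^{-1}=qT\,(T{\cal M}T)^{-1}qT$ and
$qT\to P_0$. Hence
\begin{equation}\label{pole}
4\pi\Gamma=\bigl(P_0s,\,(1-b^2B)^{-1}P_0s\bigr).
\end{equation}
{\it A slowly moving source has a Newtonian pole in the directions $q_z\ne0$
if and only if $P_0s\ne0$.} At low speed $\Gamma\ge0$, so the pole always
attracts like sources. It cannot represent electric repulsion.

The kernel $N$ always contains $\dot\phi_0$. But this mode does not couple,
because $(\dot\phi_0,s)=\langle dU(\phi_0)/d\tau\rangle=0$. In the two
standard cases $N_0$ contains nothing else.

For one real field, $N$ has dimension at most two. If the dimension is two,
take a real basis $\xi_1,\xi_2$. Then $\langle\xi_1\dot\xi_2\rangle$ is half
their Wronskian, which is not zero, and $N_0=0$.

For one complex field, with $W$ a function of $|\phi|$ and $\phi_0$ rotating
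uniformly at frequency $\omega$, let $a_1,a_2$ be the radial and tangential
components of $\xi$. Then $H\xi=0$ reads, with a real constant $\eta$,
\[
\ddot a_1-2\omega\dot a_2+\eta a_1=0,\qquad \ddot a_2+2\omega\dot a_1=0 .
\]
The operator $J$ does not mix different harmonics $e^{i\nu\tau}$ of
$(a_1,a_2)$. A solution with $\nu\ne0$ is a multiple of
$(1,2i\omega/\nu)e^{i\nu\tau}$, for which $(\xi,J\xi)=\nu\ne0$. For $\nu=0$
the only solution is $\dot\phi_0$, unless $\eta=0$. In that case there are
two, and $J$ has the eigenvalues $\pm\omega$ on their span.

{\it In both cases $P_0s=0$, whatever the self-interaction and whatever the
coupling to matter.} The loss of the pole in (\ref{wake}) cannot be cured by
a better choice of $W$ or $U$.

\section{Masses at rest}

We therefore take two complex fields $\Psi=(\psi_1,\psi_2)$, that is $n=4$ in
(\ref{lag}), and choose
\begin{equation}\label{model}
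W=\tfrac12\omega^2|\Psi|^2+V,\qquad
V=\tfrac14\kappa\,(|\Psi|^2-F^2)^2
+\tfrac12\lambda\,({\rm Im}\,\bar\psi_1\psi_2)^2 ,
\end{equation}
\begin{equation}\label{coupling}
U=\frac{2gF\,{\rm Re}\,\bar\psi_1\psi_2}{F^2+|\psi_1|^2},\qquad
g=\sqrt{4\pi G}.
\end{equation}
Here $F,\lambda>0$ and $0\le\kappa F^2<\omega^2$. In the vacuum $\Psi=0$ all
fields have the squared mass $\omega^2-\kappa F^2>0$, so there is no force of
long range without oscillation. The potential $W$ is invariant under a common
phase and under real rotations of $(\psi_1,\psi_2)$. Matter respects the first
symmetry and breaks the second. We note that $|U|\le g|\psi_2|$.

With $\Psi=e^{i\omega t}u$ the field equation becomes
\begin{equation}\label{rot}
\Box u+2i\omega\,\partial_tu+V'(u)+\rho\,U'(u)=0 ,
\end{equation}
where a prime is the gradient in the four real components. The background is
$u=(F,0)$.

In this section let $\kappa=0$, and let $\rho$ be static, bounded and of
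compact support. At $u=(F,\chi)$, with $\chi$ real, $V'$ vanishes. The
gradient of $U$ with respect to $u_1$ vanishes too, since $2FR/(F^2+R^2)$ is
stationary at $R=F$ and $U$ is even in ${\rm Im}\,u_1$. Its gradient with
respect to $u_2$ is $g$. All that remains of (\ref{rot}) is
$\Delta\chi=g\rho$. Thus
\begin{equation}\label{exact}
\Psi=e^{i\omega t}\,(F,\;\Phi_N/g),\qquad U(\Psi)=\Phi_N .
\end{equation}
{\it Every field component has zero mean, and matter feels exactly Newton's
potential, for any number, shape and density of the bodies.} There is no
screening, and superposition is exact. Outside a sphere $\psi_2$ has the form
$e^{i\omega t}/r$ of de Broglie's singular wave \cite{broglie}.

Hofer asked how a dynamic theory of gravity could be stable. For the field,
with the matter held fixed, we can answer this. Eq.~(\ref{rot}) conserves
\[
E=\int\bigl[\tfrac12|\partial_tu|^2+\tfrac12|\nabla u|^2+V+\rho U\bigr]d^3x .
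\]
Consider solutions with $\partial_tu,\nabla u\in L^2$, $V\in L^1$ and
$u_2\in L^6$. Put $\chi=\Phi_N/g$, and let
$E_N=\frac12\int\rho\Phi_N=-\frac12\int|\nabla\chi|^2$ be the Newtonian
energy. Using $\int\nabla\chi\cdot\nabla f=-g\int\rho f$ with $f=|u_2|$, we get
\begin{align}
E-E_N=\int\Bigl[&\tfrac12|\partial_tu|^2+\tfrac12|\nabla u_1|^2+V
+\tfrac12\bigl(|\nabla u_2|^2-|\nabla|u_2||^2\bigr)\nonumber\\
&+\tfrac12|\nabla(|u_2|+\chi)|^2+\rho\,(U+g|u_2|)\Bigr]d^3x .
\end{align}
Each of the six terms is nonnegative, and each vanishes for (\ref{exact}).
The solution is a global minimum of $E$.

Now let $E=E_N+\delta$, and write $U-\Phi_N=(U+g|u_2|)-g(|u_2|+\chi)$. The
first part, integrated against $\rho$, is at most $\delta$. For the second we
use $g\int\rho|f|\le\|\nabla\chi\|_{L^2}\|\nabla f\|_{L^2}$ with
$f=|u_2|+\chi$. At all times, and for perturbations of any size,
\begin{equation}
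\int\rho\,|U-\Phi_N|\,d^3x\le\delta+2\sqrt{\delta\,|E_N|}\, .
\end{equation}

\section{Masses in motion}

We now allow any $\kappa$ and work to first order in $\rho$, the order at
which (\ref{wake}) holds. Put $u_2=\alpha_1+i\alpha_2$ and
$\mu^2=\lambda F^2$. The perturbation of $u_1$ decouples and has no source.
The potential is $\Phi^{(1)}=g\alpha_1$, where
\[
\Box\alpha_1-2\omega\,\partial_t\alpha_2=-g\rho,\qquad
\Box\alpha_2+2\omega\,\partial_t\alpha_1+\mu^2\alpha_2=0 .
\]
The simple quadratic coupling $U=(g/F)\,{\rm Re}\,\bar\psi_1\psi_2$ gives the
same equations. For waves $e^{i({\bf k}\cdot{\bf x}-\nu t)}$, with
$p=k^2-\nu^2$, we find
\begin{equation}\label{prop}
\hat\Phi^{(1)}=-4\pi G\hat\rho\,\hat D,\qquad
\hat D=\frac{p+\mu^2}{p\,(p+\mu^2)-4\omega^2\nu^2}.
\end{equation}
Long waves travel with the speed $c_s=\mu/\sqrt{\mu^2+4\omega^2}$.

In the rest frame of a uniformly moving source, $p=q^2$ and
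$\nu=\gamma vq_z$. At $\mu=0$ we recover the kernel of (\ref{wake}),
$\frac12\sum_\pm(q^2\pm2Kq_z)^{-1}$. For $\mu>0$ put
$\epsilon=4K^2/\mu^2$, so that $\epsilon<1$ is equivalent to $v<c_s$. Then
\begin{equation}\label{series}
\hat D=\frac1{q^2-\epsilon\,y\,q_z^2}
=\sum_{j\ge0}\epsilon^j\,y^j\,\frac{q_z^{2j}}{q^{2j+2}},\qquad
y=\frac{\mu^2}{q^2+\mu^2}.
\end{equation}
The series is dominated by $(1-\epsilon)^{-1}q^{-2}$ and may be transformed
term by term.

By rescaling $z$, the transform of $(q^2-\epsilon q_z^2)^{-1}$ is
$(4\pi r)^{-1}(1-\epsilon\sin^2\vartheta)^{-1/2}$, with $\vartheta$ the angle
to the direction of motion. Comparing powers of $\epsilon$, the transform of
$q_z^{2j}/q^{2j+2}$ is
\[
D_j=\frac{c_j\sin^{2j}\vartheta}{4\pi r},\qquad
c_j=4^{-j}\binom{2j}{j},\qquad\sum_jc_j\epsilon^j=(1-\epsilon)^{-1/2}.
\]
For $j\ge1$ the other factor in (\ref{series}) is
\[
y^j=\frac{\mu^{2j}}{(j-1)!}\int_0^\infty a^{j-1}e^{-a\mu^2}e^{-aq^2}da .
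\]
Its transform $Y_j$ is therefore an average of normalised spherical Gaussians
${\cal G}_a$. We have arrived at
\begin{equation}\label{real}
D({\bf x})=\frac1{4\pi r}+\sum_{j\ge1}\epsilon^j\,Y_j*D_j .
\end{equation}
By Newton's shell theorem $Y_j*r^{-1}\le r^{-1}$, and so
$0\le Y_j*D_j\le c_j/4\pi r$. Summing, and integrating over the source, we
obtain {\it at every point and for every subsonic speed}
\begin{equation}\label{pot}
1\le\frac{\Phi^{(1)}({\bf x})}{\Phi_N({\bf x})}\le\frac1{\sqrt{1-\epsilon}} .
\end{equation}
Both constants are optimal. Each $Y_j$ decays exponentially, so the ratio
tends to $(1-\epsilon\sin^2\vartheta)^{-1/2}$ as $r\to\infty$.

The force needs one more estimate. Insert
$r^{-2}=\int_0^\infty e^{-\sigma r^2}d\sigma$, convolve with ${\cal G}_a$, and
substitute $\zeta=\sigma/(1+4a\sigma)$:
\[
{\cal G}_a*r^{-2}=\int_0^{1/4a}\frac{e^{-\zeta r^2}}{\sqrt{1-4a\zeta}}\,d\zeta
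\le\frac2{r^2}.
\]
The last step is Chebyshev's integral inequality: the exponential decreases,
while the other factor increases and has mean value 2. Differentiation gives
$|\nabla D_j|\le2jc_j/4\pi r^2$ for $j\ge1$, and
$\sum_j2jc_j\epsilon^j=\epsilon(1-\epsilon)^{-3/2}$. For a point mass $m$,
Eq.~(\ref{real}) thus yields
\begin{equation}\label{force}
|\nabla\Phi^{(1)}-\nabla\Phi_N|\le
\frac{2\epsilon}{(1-\epsilon)^{3/2}}\,\frac{Gm}{r^2}
\qquad\mbox{for all }r>0 .
\end{equation}

As an example take a frequency of 1 kHz and $v=300$ km/s. The wake potential
(\ref{wake}) ceases to be Newtonian near $5\times10^7$ m. In the present
model with $\mu=2\omega$, the relative error of the first-order force is
below $2.1\times10^{-6}$ at every distance.

\section{The meaning of $\kappa$}

A first-order result at all distances could still be misleading, since small
nonlinear terms might accumulate far from the source. We now exclude this.
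The constant $\kappa$, which for a single field produces the healing length,
here gives the second mode a finite speed of sound. We assume that the source
is subsonic for both modes:
\begin{equation}\label{sub}
4K^2<\min(\lambda,2\kappa)\,F^2 .
\end{equation}
Let $\rho=m\rho_1$, where $\rho_1\ge0$ is smooth, has compact support and has
unit integral. Constants $C$ may depend on $\rho_1$, $v$ and the model, but
not on $m$ or ${\bf x}$.

In the rest frame of the source we look for steady solutions
\[
\psi_1\pm i\psi_2=R_\pm({\bf x})\,
e^{i(\gamma\omega t+{\bf K}\cdot{\bf x}+\theta_\pm({\bf x}))},\qquad
R_\pm=F(1+h_\pm).
\]
In these variables
$V=\frac\kappa{16}(R_+^2+R_-^2-2F^2)^2+\frac\lambda{32}(R_+^2-R_-^2)^2$, and
$U$ is a smooth function of $h_\pm$ and $\theta_+-\theta_-$ with linear part
$\frac12gF(\theta_+-\theta_-)$. The field equations are the Euler--Lagrange
equations of $e+\rho U$, where, after dropping a divergence,
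\begin{equation}\label{dens}
e=\tfrac14\sum_\pm\Bigl[|\nabla R_\pm|^2+R_\pm^2|\nabla\theta_\pm|^2
+2(R_\pm^2-F^2)\,{\bf K}\cdot\nabla\theta_\pm\Bigr]+V .
\end{equation}
Let $(h,\theta)$ denote either the half sum or the half difference of
$(h_\pm,\theta_\pm)$. With $\mu_*^2=2\kappa F^2$ for the sum and
$\mu_*^2=\lambda F^2$ for the difference, the equations take the form
\begin{align}
(\mu_*^2-\Delta)h+2{\bf K}\cdot\nabla\theta&=A+\rho f_1=:S_1,\nonumber\\
-\Delta\theta-2{\bf K}\cdot\nabla h&=\nabla\cdot{\bf A}+\rho f_2=:S_2 .
\label{sys}
\end{align}
Here $f_1,f_2$ are smooth functions of $h_\pm,\theta_\pm$. The terms $A$ and
${\bf A}$ are polynomials in $Z=(h_\pm,\nabla\theta_\pm)$ without constant or
linear part. Outside the matter the slowly decaying phases thus enter only
through their gradients.

The linear part of (\ref{sys}) has the determinant
$d=q^2(q^2+\mu_*^2)-4({\bf K}\cdot{\bf q})^2$. By (\ref{sub}) it is at least a
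positive multiple of $q^2(q^2+\mu_*^2)$. Inversion gives
\begin{equation}\label{inv}
\hat h=\frac{q^2\hat S_1-2i\,{\bf K}\cdot{\bf q}\,\hat S_2}{d},\qquad
\hat\theta=\frac{2i\,{\bf K}\cdot{\bf q}\,\hat S_1+(q^2+\mu_*^2)\hat S_2}{d}.
\end{equation}
So $Z$ is obtained from $A$, ${\bf A}$, $\rho f_1$ and $\rho f_2$ by Fourier
multipliers whose derivatives of order $j$ are bounded by $C_jq^{-l-j}$. We
have $l=0$ for the first three sources and $l=1$ for the last. A dyadic shell
$q\sim2^i$ contributes at most $C2^{i(3-l)}(1+2^ir)^{-4}$ to the kernel of
such a multiplier. Summing over $i$, the kernel is bounded by $Cr^{l-3}$ for
$r>0$.

Let $X_a$ be the Banach space with the norm
\[
\|f\|_{(a)}=\sup_{\bf x}\,(1+|{\bf x}|)^a\,\|f\|_{H^3(B({\bf x},1))}.
\]
The Sobolev space $H^3$ of a unit ball is an algebra and embeds in $C^1$.
Hence products of two elements of $X_2$ lie in $X_4$. Our multipliers map
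$X_4$ boundedly into $X_2$. To see this near a point ${\bf x}$, split $f$ with
a smooth cutoff equal to one on $B({\bf x},2)$ and supported in
$B({\bf x},3)$. The near part is controlled by Plancherel's theorem if $l=0$,
and by the local integrability of the kernel if $l=1$. In the far part we let
the derivatives act on $f$. Its contribution is at most
\[
C\|f\|_{(4)}\int\frac{d^3y}{(1+|{\bf x}-{\bf y}|)^2(1+|{\bf y}|)^4}
\le\frac{C\|f\|_{(4)}}{(1+|{\bf x}|)^2}.
\]

We work in the closed subspace of $X_2$ where the vector components of $Z$
are gradients. The phases are recovered by integration from infinity, which
gives $|\theta_\pm|\le C\|Z\|_{(2)}/(1+r)$. Since $\rho$ has compact support,
$\rho f_1$ and $\rho f_2$ are maps into $X_4$ whose size and Lipschitz
constant are $O(m)$ on bounded sets. Eq.~(\ref{inv}) is therefore a fixed
point problem $Z={\cal T}(Z)$, where in the unit ball
\begin{align*}
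\|{\cal T}(Z)\|_{(2)}&\le C\bigl(m+\|Z\|_{(2)}^2\bigr),\\
\|{\cal T}(Z)-{\cal T}(Z')\|_{(2)}&\le
C\bigl(m+\|Z\|_{(2)}+\|Z'\|_{(2)}\bigr)\|Z-Z'\|_{(2)} .
\end{align*}
For small $m$ this is a contraction of the ball of radius $2Cm$. Its fixed
point differs from the first-order solution ${\cal T}(0)$ by $O(m^2)$ in
$X_2$. The nonlinear part of $U$ is $O(m^2(1+r)^{-2})$, and its gradient is
$O(m^2(1+r)^{-3})$. Consequently, {\it for sufficiently small $m$ the full
equations have a steady solution with}
\begin{equation}\label{nonlin}
|\Phi-\Phi^{(1)}|\le\frac{Cm^2}{1+r},\qquad
|\nabla\Phi-\nabla\Phi^{(1)}|\le\frac{Cm^2}{(1+r)^2}.
\end{equation}
Since $|\Phi_N|\ge m/(C(1+r))$, the bounds (\ref{pot}) hold for the exact
potential up to an error $O(m)$, uniformly in space.

The balance of forces follows as well. Let $\varphi$ run over
$R_\pm,\theta_\pm$, and put
\[
T_{ij}=\sum_\varphi\frac{\partial e}{\partial(\partial_i\varphi)}\,
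\partial_j\varphi-\delta_{ij}\,e .
\]
The field equations give $\partial_iT_{ij}=\rho\,\partial_j\Phi$. By
(\ref{dens}), $T_{ij}$ is at least quadratic in $h_\pm$, $\nabla h_\pm$ and
$\nabla\theta_\pm$, hence of order $r^{-4}$. Its flux through a large sphere
tends to zero, and
\begin{equation}
\int\rho\,\nabla\Phi\,d^3x=0 .
\end{equation}
{\it A single body feels no drag, and two bodies moving together exert exactly
equal and opposite forces.} The absence of drag is Landau's superfluidity
\cite{landau}. The result agrees with the momentum balance of Gan and Xu
\cite{gan}: the imbalance they find is carried by scattered waves, and below
the speed of sound there are none.

\section{Dynamic gravity in the solar system}

We return to the intensity of the oscillation. In the solution (\ref{exact})
the energy flux $-{\rm Re}\,\partial_t\bar\Psi\cdot\nabla\Psi$ is zero. A
static attraction therefore implies no outflow of waves. It does require
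stored energy, and this can be bounded for all theories (\ref{lag}) at once.

We make two assumptions. (a) At each point, $\phi$ is a sum of harmonics with
angular frequencies not below $\omega$. This is the hypothesis of dynamic
gravity. (b) $|U(\phi)|\le g|\phi|$, with $g^2=4\pi G$. This holds for
(\ref{coupling}). It also holds whenever $U(0)=0$ and the charge per unit
mass, $|U'|$, never exceeds its gravitational value $g$.

By Parseval's identity, (a) gives
$\langle|\partial_t\phi|^2\rangle\ge\omega^2\langle|\phi|^2\rangle$. By the
Cauchy--Schwarz inequality, (b) gives $\Phi^2\le g^2\langle|\phi|^2\rangle$.
With $c$ restored, the mean kinetic energy density $w$ obeys
\begin{equation}\label{cost}
w\ge\frac{\omega^2\Phi^2}{8\pi Gc^2}.
\end{equation}
{\it The constant cannot be improved}, for in (\ref{exact}) the two sides
differ only by a term proportional to $F^2$, and $F$ may be arbitrarily
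small. If $U$ is homogeneous of degree $j\ge1$, as the linear and quadratic
couplings are, then $jU=\phi\cdot U'$. In that case (b) can be replaced by
$\langle|U'|^2\rangle\le4\pi G$.

Suppose that $\Phi=\Phi_\infty-GM_\odot/r$ between the solar radius $a$ and
the Earth's orbital radius $R$. The constant $\Phi_\infty$ is unknown. The
integral of $\Phi^2$ over the shell is smallest when $\Phi$ has zero mean
there, and is then $(GM_\odot)^2$ times
\[
4\pi(R-a)-\frac{3\pi(R^2-a^2)^2}{R^3-a^3}=\frac{\pi(R-a)^3}{R^2+aR+a^2}.
\]
We insert $GM_\odot/c^2=1477$ m, $R=1.496\times10^{11}$ m and
$a=6.96\times10^8$ m. The kinetic energy in the shell satisfies
\begin{equation}
\frac{E_{\rm kin}}{M_\odot c^2}\ge
\frac{GM_\odot\,\omega^2}{8c^4}\,\frac{(R-a)^3}{R^2+aR+a^2}
\approx1.19\left(\frac{\omega/2\pi}{10\ {\rm Hz}}\right)^2 .
\end{equation}
At the lower end of Hofer's band this exceeds the rest energy of the Sun, and
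at the upper end it is a million times larger. The mean density is at least
$1.5\times10^{13}$ J/m$^3$, whereas 70 mW/m$^2$ travelling at the speed of
light corresponds to $2.3\times10^{-10}$ J/m$^3$. If this energy gravitates
like any other, planetary motion excludes the whole band, under (a) and (b),
as the origin of solar gravity.

The scope of the construction is limited in several ways. The matter is
prescribed, and the background is coherent, unlike a virialised halo. The
solution for arbitrary masses requires $\kappa=0$, while the nonlinear result
for moving sources requires $\kappa>0$ and small masses. The model is scalar
and does not deflect light, so it is no substitute for general relativity.
Its natural use is as an additional force, and all the derivations hold with
$G$ replaced by a weaker coupling. Such a force can reach the planets even
when the de Broglie wavelength of the field which carries it is short.

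\end{document}
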